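# Virial coefficients of harmonically trapped fermions at all orders: convergence and sharp error exponent of the semiclassical approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write every virial coefficient $\Delta b_n$ of harmonically trapped spin-1/2 fermions, at every order $N_\tau$ of the semiclassical lattice approximation, as a finite sum involving Gaussian determinants. In two and three dimensions we prove that these sums converge to the virial coefficients of the zero-range gas, for every $n$, temperature and scattering length. Up to logarithms, the error is $O(N_\tau^{-1})$ in two dimensions and $O(N_\tau^{-1/2})$ in three. The exponent $1/2$ is optimal: at unitarity and low temperature, the error in $\Delta b_3$ is at least a constant times $N_\tau^{-1/2}$, even when $\Delta b_2$ is matched exactly.

## I. Introduction

A Fermi gas at small fugacity is described by its virial coefficients $b_n$, each of which is fixed by the spectra of at most $n$ particles. For contact interactions in a harmonic trap, those spectra are known exactly for two particles [1] and, at unitarity, for three [2]. The interaction-induced change $\Delta b_4$ has been obtained by Monte Carlo methods [3] and from a conjectured formula [4].

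Morrell, Berger and Drut [5] derived analytic expressions for the trapped $\Delta b_3$ and $\Delta b_4$ in the semiclassical lattice approximation (SCLA) with one imaginary-time step, $N_\tau=1$. The homogeneous gas was treated in Refs. [6–8]. The most advanced trapped calculation [9] gives formulas for $n\le5$ and $N_\tau\le2$, and extrapolates numerically from $N_\tau\le20$. None of these works bounds the error. Reference [8] quotes the usual Trotter remainder $N_\tau^{-2}$, which presupposes a regular interaction.

On the mathematical side, zero-range Hamiltonians are known to be bounded below in two dimensions [10], for $N+1$ and $2+2$ fermions in three [11], and recently for $N+M$ fermions [12]. In two dimensions they are norm-resolvent limits of short-range potentials [13]. Those results do not address the time discretization, and we do not use them.

In this work we turn the SCLA into a controlled calculation at every order. Equation (11) gives its value $\Delta b_n^{(N_\tau)}$ for all $n$ and $N_\tau$. We prove that, in dimensions $d=2,3$,

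$$\big|\Delta b_n^{(N_\tau)}-\Delta b_n\big|\le{\rm const}\,(\ln N_\tau)^{c_n}\,N_\tau^{-\gamma},\qquad \gamma=2-\frac d2 ,$$

and that the exponent cannot be raised in $d=3$. The precise statements are collected in Sec. III G.

## II. Hamiltonian and formalism

We set $\hbar=k_B=m=1$. The one-body Hamiltonian is $h=-\nabla^2/2+\omega^2\mathbf x^2/2$, and opposite spins attract through a contact interaction. Its physical strength is $\alpha=1/a_s$ in $d=3$, with $a_s$ the scattering length. In $d=2$ it is $\alpha=\ln E_B$, with $E_B$ the free-space binding energy.

### A. Thermodynamics and the virial expansion

Let $Q_{pq}$ be the partition function of $p$ spin-up and $q$ spin-down particles, and let $N=p+q$. With $\theta=\beta\omega$ and $Q_1=2[2\sinh(\theta/2)]^{-d}$, the interacting and noninteracting grand partition functions satisfy

$$\ln\frac{\mathcal Z}{\mathcal Z_0}=Q_1\sum_{p,q\ge1}\Delta b_{pq}\,z_\uparrow^pz_\downarrow^q,\qquad \Delta b_n=\sum_{p+q=n}\Delta b_{pq}.\tag1$$

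Each $Q_1\Delta b_{pq}$ is a polynomial in finitely many partition functions. It therefore suffices to control the $Q_{pq}$.

### B. Semiclassical lattice approximation

Put $\tau=\beta/N_\tau$ and $K=e^{-\tau h/2}$. The SCLA [5,9] replaces $Q_{pq}$ by ${\rm Tr}\,T^{N_\tau}$ on antisymmetric states, where

$$T=K^{\otimes N}\Big[\sum_{\mathcal M}\prod_{(i,j)\in\mathcal M}C\,\delta(\mathbf x_i-\mathbf x_j)\Big]K^{\otimes N}.\tag2$$

The sum runs over all sets of disjoint opposite-spin pairs, including the empty set. For $C\ge0$, the operator $T$ is positive and increases with $C$. We parametrize the bare coupling by

$$\frac{4\pi\tau}{C}=\begin{cases}\zeta(3/2)/\sqrt{4\pi\tau}-\alpha_\tau,& d=3,\\ \ln(1/\tau)-\alpha_\tau,& d=2,\end{cases}\qquad \alpha_\tau=\alpha+O(\tau^\gamma).\tag3$$

Section III G shows that tuning $C$ to the exact $\Delta b_2$ gives a coupling of this form.

Throughout, $N_\tau$ is large. The symbol $\lesssim$ hides constants that depend only on $N,d,\beta,\omega,\alpha$ and the constant in Eq. (3). The symbol $\tilde O$ also hides powers of $\ln N_\tau$. The letter $c$ denotes unspecified positive constants.

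### C. Example: the two-body problem

The center of mass separates exactly in Eq. (2). The relative Hamiltonian is $h_r=-\nabla^2+\omega^2r^2/4$. With $|0\rangle$ the point source at $\mathbf r=0$, define

$$g(t)=\langle0|e^{-th_r}|0\rangle=\Big[\frac{\omega}{4\pi\sinh\omega t}\Big]^{d/2}=\int e^{-tE}\,\nu(dE).$$

Since $g\le g_0\equiv(4\pi t)^{-d/2}$, we have $\nu([0,E])\lesssim E^{d/2}$.

Write $h_\lambda=h_r+\lambda$. The interaction has rank one, so

$$A_\tau\equiv\tau\sum_{m\ge1}e^{-\lambda m\tau}T^m=\frac{\tau}{e^{\tau h_\lambda}-1}+\frac{|G_\tau\rangle\langle G_\tau|}{F_\tau(\lambda)},\tag4$$

$$|G_\tau\rangle=\frac{\tau}{2\sinh(\tau h_\lambda/2)}|0\rangle,\qquad F_\tau(\lambda)=\frac\tau C-\tau\sum_{k\ge1}e^{-\lambda k\tau}g(k\tau).\tag5$$

The exact zero-range resolvent is [1,14]

$$A=\frac1{h_\lambda}+\frac{|G\rangle\langle G|}{F(\lambda)},\qquad F(\lambda)=\frac{\phi_d(\lambda)-\alpha}{4\pi}+\int_0^\infty e^{-\lambda t}(g_0-g)\,dt,\tag6$$

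where $|G\rangle=h_\lambda^{-1}|0\rangle$, $\phi_3=\sqrt\lambda$ and $\phi_2=\ln\lambda$.

To estimate $F_\tau$, split $g=g_0-(g_0-g)$. The first part of the sum is a polylogarithm ${\rm Li}_{d/2}(e^{-\lambda\tau})$, whose leading term cancels against Eq. (3). The second is a Riemann sum of a nonnegative function of bounded variation, with error $O(\tau)$. Thus there is a constant $\lambda_0$ such that, for $\lambda_0\le\lambda\le2/\tau$,

$$F,\,F_\tau\gtrsim\lambda^{1-\gamma},\qquad|F_\tau-F|\lesssim\lambda\tau^\gamma .$$

The positivity of $F_\tau(\lambda_0)$ implies $\|T\|\le e^{\lambda_0\tau}$.

Next, $0\le 1/x-\tau/[2\sinh(\tau x/2)]\lesssim\min(\tau^2x,1/x)$ for $x>0$. Integrating against $\nu$ gives, with $\delta G=G_\tau-G$,

$$\|G\|^2\lesssim\lambda^{-\gamma},\qquad\|\delta G\|^2+|\langle G|\delta G\rangle|\lesssim\tau^\gamma,\qquad\|h_\lambda^{-1}\delta G\|\lesssim\tau\lambda^{-\gamma/2}.\tag7$$

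For $t=m\tau\le\beta$, choose $\lambda=\lambda_0+1/t$ and set $\varepsilon(t)=(\tau/t)^{\gamma/2}$. Equations (4)–(7) then give

$$\|A\|\lesssim t,\qquad\|A_\tau-A\|\lesssim t\varepsilon,\qquad\|A(A_\tau-A)A\|\lesssim t^3\varepsilon^2.\tag8$$

The exact propagator is $P(t)=e^{\lambda t}e^{-t/A}$, whereas

$$T^m=e^{\lambda t}(1+\tau/A_\tau)^{-m}=e^{\lambda t}e^{-t/A_\tau}+O(1/m).$$

On a bounded range of $x\geq0$, the function $e^{-1/x}$ coincides with a smooth function of compact support. We use its Fourier representation to expand $e^{-t/A_\tau}$ about $A$. The first-order term is an integral of $(A_\tau-A)/t$ between functions of $A$, and the remainder is $O(\varepsilon^2)$. Since $P(t)$ equals $A/t$ times a bounded function of $A$, Eq. (8) yields

$$\|T^m-P(t)\|\lesssim\varepsilon(t),\qquad\|P(t)[T^m-P(t)]P(t)\|\lesssim\varepsilon(t)^2.\tag9$$

We need two more estimates, in which the center of mass is restored:

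$$\begin{aligned}\|e^{-(\mathbf x_1^2+\mathbf x_2^2)/\rho^2}\,T^m\|&\lesssim\frac{\rho^2}{t}\ln\frac{et}{\rho^2}&&(\tau\le\rho^2\le t),\\ \|(h\otimes h)^{1/16}\,T^m\|&\lesssim1&&(\beta/104\le t\le\beta).\end{aligned}\tag{10}$$

Both use the fact that the relative $T^m$ equals $A_\tau$ times an operator of norm $\lesssim1/t$.

For the first, $G(\mathbf r)$ lies below the free Green's function. Hence $\|e^{-r^2/2\rho^2}G_\tau\|\lesssim\rho^\gamma\ln(et/\rho^2)$ by Eq. (7). The free part of $A_\tau$ contributes less, by its Hilbert–Schmidt norm. The relative motion thus supplies $(\rho^2/t)^{\gamma/2}$ and the logarithm. The center of mass supplies $(\rho^2/t)^{d/4}$, and $\gamma/2+d/4=1$.

For the second, use $(h\otimes h)^{1/16}\le h_{\rm cm}^{1/8}+h_r^{1/8}$ and $\int E^{1/4}(E+\lambda)^{-2}\nu(dE)<\infty$.

## III. Results

### A. Result for $\Delta b_n$ at finite $N_\tau$

We expand $\mathcal Z/\mathcal Z_0$ in $C$, as in determinantal diagrammatic methods [15]. For $k$ vertices $(\mathbf x_i,n_i\tau)$ with $0\le n_i<N_\tau$, Wick's theorem gives one determinant per spin. Its entries are

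$$\sum_{w}(-1)^{w+1}z^w\,\langle\mathbf x_i|e^{-[w\beta+(n_i-n_j)\tau]h}|\mathbf x_j\rangle ,$$

where $w\ge0$ runs over the integers that make the propagation time positive. The logarithm keeps the connected terms.

A term is specified by the $n_i$, by two permutations $\sigma_\uparrow,\sigma_\downarrow$ that jointly connect all vertices, and by a winding number $w_e$ on each of the $2k$ lines $e:j\to i=\sigma_s(j)$. The windings sum to $p$ on the up lines and to $q$ on the down lines. Define $\theta_e=\theta[w_e+(n_i-n_j)/N_\tau]>0$, and define a $k\times k$ symmetric matrix by

$$x^{\mathsf T}\!\mathcal A\,x=\sum_e\frac{(x_i^2+x_j^2)\cosh\theta_e-2x_ix_j}{\sinh\theta_e}.$$

Mehler's formula makes the position integrals Gaussian. With $\lambda_T=\sqrt{2\pi\beta}$, the result is

$$\Delta b_{pq}^{(N_\tau)}=\frac{(-1)^{p+q}}{Q_1}\sum_{k=1}^{N_\tau\min(p,q)}\frac1{k!}\Big(\frac{C\theta^{d/2}}{\lambda_T^d}\Big)^{k}\sum_{n_i,\sigma_s,w_e}\frac{{\rm sgn}(\sigma_\uparrow\sigma_\downarrow)}{\big[\det\mathcal A\,\prod_e\sinh\theta_e\big]^{d/2}}.\tag{11}$$

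The sum is finite because every line lasts at least one time step. It holds in any dimension.

As a check, take $N_\tau=1$. The $k=1$ term is

$$(-1)^{p+q}\,\Delta b_2\left[\frac{\sinh\theta\,\sinh^2(\theta/2)}{\sinh\frac{(p+q)\theta}2\sinh\frac{p\theta}2\sinh\frac{q\theta}2}\right]^{d/2}.$$

The $k=2$ term of $\Delta b_{22}$ is $(\Delta b_2)^2\{[2\cosh(\theta/2)]^{-d}-2[2\cosh\theta]^{-d/2}\}$. Together they reproduce $\Delta b_3$ and $\Delta b_4$ of Ref. [5].

### B. Bounding $N$ particles by two

**Lemma 1.** For every bounded, real, symmetric one-body operator $b$,

$$\|b^{\otimes N}T^m\|_{p,q}\le\|b^{\otimes2}T^m\|_{1,1}^{N/2}.\tag{12}$$

*Proof.* Following Lieb [16], regard a wavefunction as the kernel of an operator $\Psi$ on the Fock space of one species. Let $\Gamma(S)$ apply a one-body operator $S$ to every particle, and put $f_z=K|\mathbf z\rangle$. Equation (2) becomes

$$T(\Psi)=\sum_k\frac{C^k}{k!}\int d\mathbf z_1\cdots d\mathbf z_k\;O\,\Psi\,O,$$

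$$O=\psi^\dagger(f_{z_1})\cdots\psi^\dagger(f_{z_k})\,\Gamma(K^2)\,\psi(f_{z_k})\cdots\psi(f_{z_1}).$$

In particular, $T$ preserves operator inequalities.

For $S\ge0$, the Pauli bound $\psi(f)\psi^\dagger(f)\le\|f\|^2$ gives

$$\psi(f)\Gamma(S)\psi^\dagger(f)=\Gamma(S^{1/2})\psi(S^{1/2}f)\psi^\dagger(S^{1/2}f)\Gamma(S^{1/2})\le\langle f|S|f\rangle\,\Gamma(S).$$

Apply this $k$ times in $O\,\Gamma(S)\,O$. Then resum with the identity $\Gamma(S+|f\rangle\langle f|)=\Gamma(S)+\psi^\dagger(f)\Gamma(S)\psi(f)$. One obtains

$$T(\Gamma(S))\le\Gamma\Big(K^2SK^2+C\!\int\! d\mathbf z\,\langle f_z|S|f_z\rangle\,|f_z\rangle\langle f_z|\Big)=\Gamma(T_2(S)),\tag{13}$$

where the subscript 2 denotes the $(1,1)$ sector. By iteration, $\Phi=b^{\otimes N}T^{2m}b^{\otimes N}$ satisfies $\Phi(\Gamma(S))\le\Gamma(\Phi_2(S))$.

Take $x>\|\Phi_2\|$ and a strictly positive Hilbert–Schmidt operator $S_0$. Then $S=\sum_{j\ge0}x^{-j}\Phi_2^j(S_0)$ is strictly positive and obeys $\Phi_2(S)\le xS$. On $p$ particles, therefore, $\Phi^k(\Gamma(S))\le x^{kp}\Gamma(S)$.

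Let $u$ and $v$ be $p$- and $q$-particle vectors in the range of $\Gamma(S)^{1/2}$. Then $|u\rangle\langle u|$ and $|v\rangle\langle v|$ are bounded by multiples of $\Gamma(S)$. The map $\Phi^k$ is a positive superposition of maps $\Psi\mapsto V\Psi V^\dagger$. For $\Psi=|u\rangle\langle v|$, the Cauchy–Schwarz inequality gives

$$\langle\Psi,\Phi^k\Psi\rangle\le\langle u|\Phi^k(|u\rangle\langle u|)|u\rangle^{1/2}\,\langle v|\Phi^k(|v\rangle\langle v|)|v\rangle^{1/2}\le{\rm const}\cdot x^{kN/2}$$

for all $k$. These $\Psi$ span a dense set and $\Phi\ge0$, so $\|\Phi\|\le x^{N/2}$. Letting $x\to\|\Phi_2\|$ proves the lemma. ∎

We use three choices of $b$.

The choice $b=1$ gives $\|T\|\le e^{N\lambda_0\tau/2}$. This is a discrete-time counterpart of the stability theorems [10–12].

Next take $b=e^{-\mathbf x^2/\rho^2}$, and let $R^2=\sum_i(\mathbf x_i-\mathbf x_{\rm cm})^2$. By Eq. (10), the right side of Eq. (12) is at most of order $(\rho^2/t)^{N/2}$, up to logarithms. The left side factorizes. Its center-of-mass factor is $\gtrsim(\rho^2/t)^{d/4}$, as a test Gaussian of width $\sqrt t$ shows. For $N\ge3$ and $\tau\le\rho^2\le t$, it follows that

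$$\|1_{R\le\rho}\,T^m\|\lesssim\Big(\frac{\rho^2}{t}\Big)^{\kappa}\ln^{N/2}\frac{et}{\rho^2},\qquad\kappa=\frac32-\frac d4=\frac{1+\gamma}2.\tag{14}$$

Finally, take bounded truncations of $b=h^{1/16}$. Equation (10) gives $T^{2m}\lesssim(h^{-1/8})^{\otimes N}$. Since ${\rm Tr}\,h^{-k/16}<\infty$ for $k>16d$, the min–max principle yields

$${\rm Tr}\,(T^m)^k\lesssim1\qquad(49\le k\le104,\ \ \beta/104\le t\le\beta).\tag{15}$$

### C. Locality

Let $a$ be a partition of the particles into clusters, and let $r_a(\mathbf X)$ be the smallest distance between different clusters. Define $T_a$ by keeping only intracluster pairs in Eq. (2). It acts on states antisymmetric within each cluster, and is the tensor product of the clusters' transfer matrices. The one-cluster partition gives $T$ itself.

Mehler's kernel lies below the free heat kernel, and $C\lesssim\tau^{d/2}$. Before antisymmetrization, the kernels therefore satisfy

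$$\begin{aligned}0\le T_a(\mathbf X,\mathbf Y)&\lesssim\tau^{-dN/2}e^{-c|\mathbf X-\mathbf Y|^2/\tau},\\ 0\le(T-T_a)(\mathbf X,\mathbf Y)&\lesssim\tau^{-dN/2}e^{-c[|\mathbf X-\mathbf Y|^2+r_a(\mathbf X)^2]/\tau}.\end{aligned}\tag{16}$$

We adapt Davies' method of exponential weights [17]. Let $f(\mathbf X)$ be bounded, invariant under permutations of like particles within clusters, and Lipschitz with constant $\lesssim t^{-1/2}$. Put $S=e^{-N\lambda_0\tau/2}T_a$, so that $0\le S\le1$ by Lemma 1.

Split $e^{f(\mathbf X)-f(\mathbf Y)}$ into its $\sinh$ and $\cosh$ parts. Equation (16) gives $e^fSe^{-f}=S+S'+O(\tau/t)$, where $S'$ is anti-Hermitian and $\|S'\|^2\lesssim\tau/t$. Because ${\rm Re}\langle u|S'u\rangle=0$,

$$\begin{aligned}\|(S+S')u\|^2&=\|Su\|^2-2\,{\rm Re}\langle(1-S)u|S'u\rangle+\|S'u\|^2\\&\le\|Su\|^2+\|(1-S)u\|^2+2\|S'u\|^2\le\|u\|^2+2\|S'u\|^2.\end{aligned}$$

Consequently,

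$$\|e^fT_a^ke^{-f}\|\lesssim1\qquad(k\tau\le t\le\beta).\tag{17}$$

Now take $f=\min(r_a/\sqrt t,L)$, for which Eq. (16) gives $\|e^f(T_a-T)\|\lesssim1$. Insert this and Eq. (17) into $T_a^m-T^m=\sum_kT_a^k(T_a-T)T^{m-1-k}$. On fully antisymmetric states,

$$\|1_{r_a>L\sqrt t}\,(T_a^m-T^m)\|\lesssim m\,e^{-L}.\tag{18}$$

### D. Comparison of two propagators

Consider semigroups $P(t)$ of positive operators, one for each sector, defined at multiples of $\tau$ and equal to $e^{-th}$ for one particle. Write $P_a$ for the tensor product over the clusters of $a$. We call an operator *negligible* if its norm is $O(N_\tau^{-3})$. We call $P$ *regular* if the following hold for $t\le\beta$.

- **(R1)** $\|P(t)\|\lesssim1$.
- **(R2)** There is $L=O(\ln N_\tau)$ such that, for $t=2^j\tau$, two statements hold up to negligible terms. First, $P_a(t)$ does not connect regions, invariant under the permutations above, that are more than $L\sqrt t$ apart. Second, $1_{r_a>L\sqrt t}[P(t)-P_a(t)]$ vanishes on antisymmetric states.
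- **(R3)** $\|1_{R\le\rho}P(t)\|=\tilde O\big((\rho^2/t)^\kappa\big)$ for $N\ge3$ and $\rho^2\ge\tau$.

By Eqs. (14), (17) and (18), the SCLA with step $\tau/M$ is regular for any integer $M$ bounded by a fixed power of $N_\tau$.

**Lemma 2.** Let $\tilde P$ and $P$ be regular, and put $D(t)=\tilde P(t)-P(t)$ and $W(t)=P(t)D(t)P(t)$. If

$$\|D(t)\|=\tilde O(\varepsilon(t)),\qquad\|W(t)\|=\tilde O(\varepsilon(t)^2)\qquad(t=2^j\tau\le\beta)\tag{19}$$

holds for $N=2$, then it holds for every $N$.

*Proof.* We use induction on $N\ge3$. Let $\chi_t$ be the indicator of $R\le L'\sqrt t$, where $L'$ is a sufficiently large multiple of $L$.

*Outer region.* A configuration with $R>L'\sqrt t$ splits into two clusters $I,J$ with $r_a\geq N^{-3/2}L'\sqrt t$. Otherwise, chains of shorter links would connect all particles and make $R$ smaller. There, (R2) replaces $D$ and $W$ by

$$D_a=D_I\otimes P_J+P_I\otimes D_J+D_I\otimes D_J,$$

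$$W_a=W_I\otimes P_J^3+P_I^3\otimes W_J+W_I\otimes W_J .$$

By the induction hypothesis, $(1-\chi_t)D(t)$ and $(1-\chi_t)W(t)$ obey Eq. (19).

*Inner region for $D$.* We have $D(2t)=\tilde P(t)D(t)+D(t)P(t)$. Put $D^{\rm in}=\chi_tD(t)$ and $D^{\rm out}=(1-\chi_t)D(t)$. By (R2), up to negligible terms,

$$D^{\rm in}(2t)=\tilde P(t)D^{\rm in}(t)+D^{\rm in}(t)P(t)+J_{2t},$$

$$J_{2t}=\chi_{2t}\big[\tilde P(t)D^{\rm out}(t)+D^{\rm out}(t)P(t)\big].$$

Also set $J_\tau=D^{\rm in}(\tau)$. Each $J_\delta$ has norm $\tilde O(\varepsilon(\delta))$. By (R2), it equals $\chi_{2\delta}J_\delta\chi_{2\delta}$ up to a negligible term. Iterating the recursion gives

$$D^{\rm in}(t)=\sum_{\delta=\tau,2\tau,4\tau,\dots,t}\ \sum_{j=0}^{t/\delta-1}\tilde P(j\delta)\,J_\delta\,P\big(t-(j+1)\delta\big)+\tilde O(N_\tau^{-2}).\tag{20}$$

By (R3), the two propagators supply factors $(1+j)^{-\kappa}$ and $(t/\delta-j)^{-\kappa}$, up to logarithms. Since $\kappa\le1$, the sum of these factors over $j$ is $\tilde O\big((\delta/t)^{2\kappa-1}\big)=\tilde O\big((\delta/t)^\gamma\big)$. Hence

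$$\|D^{\rm in}(t)\|=\tilde O\Big(\sum_\delta\varepsilon(\delta)(\delta/t)^\gamma\Big)=\tilde O(\varepsilon(t)).$$

*Inner region for $W$.* With all operators on the right evaluated at time $t$,

$$W(2t)=P^2WP+PWP^2+P^2D^2P^2 .$$

The last term is $\tilde O(\varepsilon^2)$ by the bound just proved. The same splitting therefore produces sources at each scale $\delta$ that are localized in the same way and have norm $\tilde O(\varepsilon(\delta)^2)$.

After iteration, each source occurs $t/\delta$ times, with a propagation time of at least $t-\delta$ on either side. By (R3), its total contribution is

$$\tilde O\big(\varepsilon(\delta)^2(\delta/t)^{2\kappa-1}\big)=\tilde O(\varepsilon(t)^2).$$

There are $O(\ln N_\tau)$ scales, which completes the induction. ∎

### E. Result for $Q_{pq}$ as $N_\tau\to\infty$

Let $\tilde P$ and $P$ be the SCLA with steps $\tau$ and $\tau/M$. By Eq. (9), both are close to the exact two-body propagator, so Lemma 2 applies.

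Choose $t=2^j\tau$ in $(\beta/104,\beta/52]$ and put $k=\beta/t$. Klein's inequality for the convex function $x^k$ reads

$$k\,{\rm Tr}(P^{k-1}D)\le{\rm Tr}\,\tilde P^k-{\rm Tr}\,P^k\le k\,{\rm Tr}(\tilde P^{k-1}D).\tag{21}$$

The left trace equals ${\rm Tr}(P^{k-3}W)$, which is $\tilde O(N_\tau^{-\gamma})$ by Eq. (15). The same holds on the right, because $\tilde PD\tilde P=W+O(\|D\|^2)$.

For $N_\tau\le N_\tau'\le2N_\tau$, compare both discretizations with the one that has $N_\tau N_\tau'$ steps. Their partition functions differ by $\tilde O(N_\tau^{-\gamma})$. Summing over successive doublings shows that a limit exists and that

$${\rm Tr}\,T^{N_\tau}=Q_{pq}+\tilde O(N_\tau^{-\gamma}).\tag{22}$$

The comparison with $M=1$ shows that the limit depends on $\alpha_\tau$ only through $\alpha$.

It remains to identify the limit. Along $\tau=2^{-j}\beta$, Lemma 2 gives norm convergence to a semigroup $P(t)=e^{-tH}$. The eigenvalue bound behind Eq. (15) gives $Q_{pq}={\rm Tr}\,e^{-\beta H}$. The operator $H$ has the following properties.

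*Contact conditions.* Let $a$ consist of single particles and pairs, so that $H_a$ is a sum of free and exact two-body zero-range Hamiltonians. Let $\varphi$ lie in its domain and vanish unless $r_a$ exceeds some positive distance. Let $\Pi$ be the antisymmetrizer.

Apply Eq. (18) and Lemma 2 with a dyadic step of order $t^{10}$. This gives $P(t)\Pi\varphi-\Pi P_a(t)\varphi=o(t)$ along $t=2^{-i}\beta$. Such $\Pi\varphi$ are dense, so $H$ is densely defined, and $H\Pi\varphi=\Pi H_a\varphi$. Thus $H$ is a self-adjoint realization of the free Hamiltonian with Bethe–Peierls conditions on all opposite-spin pairs.

*No further parameter.* The limit is regular. Properties (R1) and (R3) pass to it directly, and (R2) follows by approximating it with a step that is a high power of $\tau$. By Lemma 2 with $\tau\to0$, it is the only regular family with the exact two-body sector. Here (R2) expresses locality, and (R3) expresses the absence of resonances of three or more particles. This is the zero-range model to which our results refer.

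*Three particles at unitarity.* The Hamiltonian of Ref. [2] is a direct sum of hyperradial operators with exponents $s>1$. It is therefore essentially self-adjoint on functions that vanish near $R=0$. A partition of unity on the hypersphere, constant near the pair coincidences, reduces such functions to the $\varphi$ above. Hence it coincides with $H$.

### F. Result for $Q_{21}$ at unitarity

We now take $d=3$, $\alpha=0$ and $\omega=1$, and remove the center of mass. In this subsection the constants in $\lesssim$ do not depend on $\beta$.

*Two-body levels.* Let $\delta F=F_\tau-F$ and $\eta=-\zeta(1/2)/(4\pi)^{3/2}>0$. Equations (3), (5) and (6) give

$$\delta F(0)=-\frac{\alpha_\tau}{4\pi}+O(\tau),\qquad\delta F'(\mu)=\tau^2\!\int\! f'\big(\tau(E+\mu)\big)\,\nu(dE),\tag{23}$$

where $f(v)=1/v-1/(e^v-1)$ is smooth and decreasing on the whole real line. Thus $\delta F'<0$ everywhere, and $|\delta F'(\mu)|\lesssim\sqrt\tau$ for $\mu\ge0$.

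The asymptotic density of $\nu$ is $\sqrt E/(4\pi^2)$, and $\int_0^\infty v^{-1/2}f\,dv=-\sqrt\pi\,\zeta(1/2)$. It follows that $\delta F'(\mu)=-\eta\sqrt\tau\,[1+o(1)]$, locally uniformly in $\mu$.

The exact $s$-wave levels are the zeros $E=1/2,5/2,\dots$ of $F(-E)$. Define $C_*$ by $\delta F(-1/2)=0$, that is,

$$\frac{\alpha_\tau}{4\pi}=\eta\sqrt\tau\,\Big[\frac12+o(1)\Big].\tag{24}$$

At this coupling the lowest level is exact. For $E>1/2$ we have $\delta F(-E)>0$, and $F_\tau(-E)$ decreases between its poles. Every other $s$-wave level is therefore raised, and

$$\Delta b_2^{(N_\tau)}(C_*)\le\Delta b_2\quad\text{for all }\beta.\tag{25}$$

*Three-body formalism.* Let particles 1 and 2 have spin up. Use the coordinates $\mathbf r=\mathbf x_1-\mathbf x_3$ and $\mathbf y=\sqrt{2/3}\,[\mathbf x_2-(\mathbf x_1+\mathbf x_3)/2]$. Put $h_y=(-\nabla_y^2+y^2)/2$ and $h_\lambda=h_r+h_y+\lambda$, with $\lambda$ a large constant, and let $Bu=\sqrt2\,u|_{\mathbf r=0}$. Equation (4) generalizes to

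$$A_\tau=A^0_\tau+G_\tau M_\tau^{-1}G_\tau^\dagger,\qquad A^0_\tau=\frac{\tau}{e^{\tau h_\lambda}-1},\qquad G_\tau=\frac{\tau}{2\sinh(\tau h_\lambda/2)}B^\dagger,$$

$$M_\tau=\frac\tau C-BA_\tau^0B^\dagger=F_\tau(h_y+\lambda)+\tau\sum_{k\ge1}e^{-\lambda k\tau}Y(k\tau).$$

Here $Y(t)$ is the free propagator between the planes $\mathbf x_1=\mathbf x_3$ and $\mathbf x_2=\mathbf x_3$. Lemma 1 ensures $M_\tau>0$. The continuum operator $M$ has $F$ in place of $F_\tau$ and an integral in place of the sum.

An exact eigenfunction has the form $\psi=w+h_\lambda^{-1}B^\dagger\xi$, with $h_\lambda w=(E+\lambda)\psi$ and contact condition $M\xi=Bw$. For linear combinations of eigenfunctions,

$$\langle\psi|H+\lambda|\psi\rangle=\langle w|h_\lambda|w\rangle+\langle\xi|M|\xi\rangle .$$

We use the following results of Werner and Castin [2]. Either $\xi=0$, or

$$\xi\propto y^{s-1}e^{-y^2/2}L_j^{(s)}(y^2)\,Y_{lm}(\hat{\mathbf y}),\qquad E=s+1+2j,$$

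with $s\ge1.77$ and $s^2>l(l+1)$. The ground level is the $l=1$ triplet with $s\simeq1.77$. The number of levels below $E$ grows polynomially.

The radial part $U$ of $y\xi$ solves $-\frac12(U''+U'/y-s^2U/y^2)+\frac12y^2U=EU$. Multiply by $U$ and by $U/y$, and integrate by parts. For averages in the state $\xi$, this gives

$$E-\langle h_y\rangle=\frac{s^2-l(l+1)-\frac12}{2}\langle y^{-2}\rangle,\quad\big(s^2-\tfrac12\big)\langle y^{-2}\rangle\le2E,\quad(s^2-2)\langle y^{-3}\rangle\le2E\langle y^{-1}\rangle.\tag{26}$$

Hence $\langle h_y\rangle$ and $\langle y^{-3}\rangle$ are bounded by powers of $E$.

The two planes are transversal, so $|\partial_tY(t;\mathbf y,\mathbf y')|\lesssim t^{-4}e^{-c(y^2+y'^2)/t}$ for $t\le1$. Its time integral is $\lesssim(y^2+y'^2)^{-3}$, and $Y$ and $\partial_tY$ are bounded operators for $t\ge1$. By the Schur test, replacing the sum in $\langle\xi|M_\tau|\xi\rangle$ by an integral costs at most a constant times $\tau(\|\xi\|^2+\|y^{-3/2}\xi\|^2)$. The same holds for its $\lambda$ derivative.

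Positivity of $M_\tau$ at $\alpha_\tau=1$ now gives $\langle\xi|M|\xi\rangle\ge\|\xi\|^2/4\pi$. A normalized eigenfunction therefore has $\|\xi\|^2\lesssim E$.

*Variational bound.* Order the exact levels as $E_1\le E_2\le\cdots$. For a normalized $\psi$ in the span of the first $k$ eigenfunctions, take the trial state

$$u=(h_\lambda A_\tau^0)^{1/2}w+G_\tau\xi .$$

The decomposition of $A_\tau$ implies $\langle u|A_\tau^{-1}|u\rangle\le\langle w|h_\lambda|w\rangle+\langle\xi|M_\tau|\xi\rangle$. Moreover, $\|G_\tau\xi\|^2=\langle\xi|\partial_\lambda M_\tau|\xi\rangle$. The other terms of $\|u\|^2$ differ from their continuum values by factors $1+O(\tau h_\lambda)$ acting on $w$. Therefore

$$\begin{aligned}\langle u|A_\tau^{-1}|u\rangle&\le\langle\psi|H+\lambda|\psi\rangle+\langle\xi|\delta F(h_y+\lambda)|\xi\rangle+O(\tau E_k^c),\\ \|u\|^2&=1+\langle\xi|\delta F'(h_y+\lambda)|\xi\rangle+O(\tau E_k^c).\end{aligned}\tag{27}$$

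Write the eigenvalues of $T$ as $e^{-\tau E_k(\tau)}$. Those of $A_\tau^{-1}$ are at least $E_k(\tau)+\lambda$. At $C=C_*$, the min–max principle gives

$$E_k(\tau)\le E_k+{\rm const}\sqrt\tau E_k^c$$

whenever the last term is at most 1. For $\beta\ge1$ and every $k$, it follows that

$$e^{-\beta E_k(\tau)}\ge e^{-\beta E_k}\big(1-{\rm const}\,\beta\sqrt\tau E_k^c\big),$$

since the right side is negative in the remaining cases.

For the ground triplet, $\langle y^{-2}\rangle=1/(s-\frac12)$, so $E_1-\langle h_y\rangle=(s^2-\frac52)/(2s-1)$. The three trial states decouple by rotational symmetry. Equations (23), (24) and (27) give, for $k\le3$,

$$\begin{aligned}E_k(\tau)-E_1&\le\eta\sqrt\tau\,\|\xi\|^2\Big[E_1-\langle h_y\rangle-\frac12+o(1)\Big]\\&=-\eta\sqrt\tau\,\|\xi\|^2\Big[\frac{(2-s)(s+1)}{2s-1}+o(1)\Big].\end{aligned}\tag{28}$$

This is negative because $s\simeq1.77<2$. Summing over levels, we find constants $c_1,c_2>0$ such that, for small $\tau$,

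$${\rm Tr}\,T^{N_\tau}-{\rm Tr}\,e^{-\beta H}\ge\beta\sqrt\tau\Big[c_1e^{-\beta E_1}-c_2\sum_{k>3}E_k^ce^{-\beta E_k}\Big].\tag{29}$$

Since $E_4>E_1$, the bracket is positive for all sufficiently large $\beta$.

The shift in Eq. (28) has the form of the known effective-range correction [18], with $r_e=-\zeta(1/2)\sqrt{\tau/\pi}$. A finite time step thus acts as a finite interaction range.

### G. Results in terms of $\Delta b_2$

We now fix $C$ as in Refs. [5,9], by requiring $\Delta b_2^{(N_\tau)}=\Delta b_2$. The left side is a polynomial in $C$ with positive coefficients and no constant term, so there is exactly one positive solution.

Equations (9) and (21) give $\Delta b_2^{(N_\tau)}=\Delta b_2(\alpha_\tau)+O(\tau^\gamma)$, locally uniformly in $\alpha_\tau$. By Eq. (6), every exact $s$-wave level has a strictly negative derivative with respect to $\alpha$. The matched coupling therefore satisfies $\alpha_\tau=\alpha+O(\tau^\gamma)$, as assumed in Eq. (3). Equation (22) then proves our first result.

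**Theorem 1.** Let $d=2$ or $3$, and fix any $\beta,\omega>0$, any coupling $\alpha$ and any order $n$. With $C$ matched to the exact $\Delta b_2$, the finite sums (11) converge to the virial coefficients of the zero-range gas, and

$$\big|\Delta b_n^{(N_\tau)}-\Delta b_n\big|\le{\rm const}\,(\ln N_\tau)^{c_n}\times\begin{cases}N_\tau^{-1},&d=2,\\ N_\tau^{-1/2},&d=3.\end{cases}$$

The same bound holds for each $\Delta b_{pq}$.

When $\Delta b_2$ is matched, the error in $\Delta b_3$ is $2/Q_1$ times the error in $Q_{21}$. This equals the left side of Eq. (29) evaluated at the matched coupling. By Eq. (25), that coupling is at least $C_*$, and ${\rm Tr}\,T^{N_\tau}$ increases with $C$. Equation (29) therefore gives our second result.

**Theorem 2.** For the three-dimensional unitary gas there is a $\theta_0$ such that, for every $\beta\omega\ge\theta_0$ and with $C$ matched to the exact $\Delta b_2$,

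$$\liminf_{N_\tau\to\infty}\ N_\tau^{1/2}\,\big[\Delta b_3^{(N_\tau)}-\Delta b_3\big]>0 .$$

## IV. Summary and Conclusions

We have extended the leading-order $\Delta b_3$ and $\Delta b_4$ of Ref. [5] to every virial order and every number of time steps. In two and three dimensions, we have shown that the resulting expressions converge to the exact coefficients at a power-law rate. The proof rests on a bound of the $N$-body transfer matrix by the two-body one, followed by an induction over clusters and time scales.

At unitarity, Theorem 2 rules out both the standard $N_\tau^{-2}$ remainder and any expansion in integer powers of $1/N_\tau$ valid at all temperatures. Matching $\Delta b_2$ adjusts the scattering length but cannot also cancel the effective range induced by the time step. Extrapolations such as those of Refs. [8,9] should therefore allow for a term in $N_\tau^{-1/2}$. We have not estimated its effect on the published numbers.

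Several questions remain open. Our constants are not explicit, and we have not shown that they are uniform as $\beta\omega\to0$. The logarithms in Theorem 1 may be artifacts of the proof. The lower bound covers only $n=3$ at low temperature. Finally, although Eq. (11) holds in any dimension, we have proved convergence only for $d=2$ and $d=3$.
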